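\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Willmore hypersurfaces of bounded slope\\ in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper we study the Bernstein problem for the Willmore
  functional $\int H^2\dmu$ in dimensions greater than two. We show
  that an entire Willmore graph in $\R^4$ of bounded slope is a
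  hyperplane, and that the curvature of a three-dimensional Willmore
  graph is bounded in the interior in terms of its slope. The slope
  may be arbitrarily large, and nothing is assumed about the energy.

  The same estimates give these conclusions in every dimension
  $n\geq3$ for Chen's scale invariant functional $\int|H|^n\dmu$.
\end{abstract}

\section{Introduction}
Chen, Lamm, Li and Wu \cite{CLLW} recently proved an interior curvature
estimate for two-dimensional Willmore graphs of bounded slope, and
deduced that such a graph is a plane if it is entire. Here we consider
the same question for hypersurfaces of dimension $n\geq3$, where the
Willmore functional is supercritical and not conformally invariant. We
answer it for $n=3$.

A hypersurface $\Sigma\subset\R^{n+1}$ is called a \emph{Willmore
hypersurface} if it is critical for
\begin{equation*}
  \W(\Sigma)=\int_\Sigma H^2\dmu
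\end{equation*}
under compactly supported variations. This means that
\begin{equation}\label{eq:willmore}
  \Delta H+\big(|A|^2-\tfrac12H^2\big)H=0,
\end{equation}
where $A$ is the second fundamental form, $H=\tr A$ is the mean
curvature and $\Delta$ is the Laplacian of $\Sigma$. Our main result
reads as follows.

\begin{theorem}\label{thm:main}
  For each $M<\infty$ there is a constant $C$, depending only on $M$,
  such that the following holds. Let $\Omega\subset\R^3$ be open, and
  let $u\in C^\infty(\Omega)$ be a function with $|Du|\leq M$ whose
  graph is a Willmore hypersurface.
  \begin{enumerate}
  \item If $\Omega=\R^3$, then $u$ is affine.
  \item If $B_R(x_0)\subset\Omega$, then
    $\sup_{B_{R/2}(x_0)}|D^2u|\leq C/R$.
  \end{enumerate}
\end{theorem}

In section~\ref{sec:prelim} we reduce the second claim to the first.
The first is proved in section~\ref{sec:proof}, using the energy
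estimate of section~\ref{sec:apriori}.

For minimal graphs the first claim is a theorem of Moser \cite{Moser},
valid in all dimensions. Without a bound on the slope it fails for
$n\geq8$, by the examples of Bombieri, De Giorgi and Giusti \cite{BDG}.
For Willmore graphs in $\R^3$, Bernstein theorems were obtained by Chen
and Lamm \cite{CL} when $A\in L^2$, by Luo and J.~Sun \cite{LS1} when
$H\in L^2$, and in \cite{CLLW} when the slope is bounded. Luo and
L.~Sun \cite{LS2} then removed all hypotheses. We are not aware of an
earlier result of this kind for $n\geq3$.

The proof in \cite{CLLW} rests on the flux of vertical translations
through the set $\{H=0\}$, which has a sign on a graph. This flux
scales like $R^{n-3}$, so for $n=2$ it disappears in a blow-up. What
remains are surfaces with $H>0$, and these are controlled because the
potential in \eqref{eq:willmore} is non-negative. For $n=3$ the flux is
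scale invariant and the potential is indefinite. Moreover, for every
$a\in\R$ the cone $u=a|x|$ solves \eqref{eq:willmore} on
$\R^3\setminus\{0\}$, and its mean curvature has one sign. Our proof
has two new ingredients. First, on a three-dimensional graph the
potential is positive definite up to a divergence
(lemma~\ref{lem:coercive}). This leads to linear growth of the energy.
Second, at this borderline growth a logarithmic estimate shows that a
suitable flux vanishes as soon as it is finite
(proposition~\ref{prop:sign}).

Theorem~\ref{thm:main} can also be stated for immersions, by
lemma~\ref{lem:cover} below.

\begin{corollary}
  A complete, connected, oriented Willmore hypersurface immersed in
  $\R^4$ is a hyperplane if its Gauss image lies in a compact subset of
  an open hemisphere.
\end{corollary}

The other classical extension of the Willmore functional is the total
mean curvature $\int|H|^n\dmu$ of B.-Y.~Chen \cite{Chen}. Our estimates
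cover it in all dimensions. For $p\geq2$ we call $u\in C^2(\Omega)$
\emph{$p$-critical} if $|H|^{p-2}H\in C^1(\Omega)$ and $u$ is critical
for $\int|H|^p\dmu$ under the variations $u+t\varphi$,
$\varphi\in C_c^\infty(\Omega)$.

\begin{theorem}\label{thm:chen}
  Let $p\geq n\geq3$. Then both claims of theorem~\ref{thm:main} hold
  for $p$-critical functions of $n$ variables with $|Du|\leq M$, with a
  constant $C=C(n,p,M)$.
\end{theorem}

This is proved in section~\ref{sec:higher}. There we also return to
$\W$ in dimensions $n\geq4$. We show that theorem~\ref{thm:main} holds
in every dimension if $M=1$, and that for $n\geq10$ there are entire
Willmore graphs which are not minimal. We do not settle the case of
large bounded slope for $\W$ when $n\geq4$, nor the case of unbounded
slope when $n=3$.

\section{Preliminaries}\label{sec:prelim}
This section contains the basic identities on a graph and two general
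lemmas on $p$-critical functions. Throughout, $n\geq3$ and $p\geq2$.

\subsection{Notation}
Let $\Sigma$ be the graph of $u\in C^2(\Omega)$, $\Omega\subset\R^n$.
We identify $\Sigma$ with $\Omega$, and $B_R$ always denotes a ball in
$\R^n$, centered at the origin unless indicated otherwise. The symbol
$D$ is the Euclidean derivative, while $\nabla$, $\Div$, $\Delta$ and
$\mathrm{d}\mu$ refer to the induced metric $g$. We put
\begin{equation*}
  z=u,\qquad \theta=(1+|Du|^2)^{-1/2},\qquad \nu=\theta\,(-Du,1),
  \qquad A=\mathrm{d}\nu .
\end{equation*}
Then $\mathrm{d}\mu=\theta^{-1}\mathrm{d}x$ and
$H=-\partial_i(\theta u_i)=-a^{ij}u_{ij}$, where $a^{ij}=\theta g^{ij}$.
We have
\begin{equation}\label{eq:basic}
  |\nabla z|^2=1-\theta^2,\qquad \Delta z=-H\theta,\qquad
  \nabla\theta=A\nabla z .
\end{equation}
If $u$ is smooth, the Codazzi equation gives
\begin{equation}\label{eq:theta}
  \Delta\theta=-|A|^2\theta+\la\nabla H,\nabla z\ra .
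\end{equation}
Hence the vector field $T=H\nabla z-A\nabla z$ satisfies the well known
identity (cf.\ \cite{Reilly})
\begin{equation}\label{eq:T}
  \Div T=\theta\big(|A|^2-H^2\big).
\end{equation}
By approximation, \eqref{eq:T} holds weakly for $u\in C^2$.

We always assume that $|Du|\leq M$. Constants $C$ depend only on $n$,
$p$ and $M$ unless stated otherwise. Thus $\theta\geq C^{-1}$, the
metric $g$ is uniformly equivalent to the Euclidean one, and $|A|$ is
comparable to $|D^2u|$. Testing \eqref{eq:T} with $\zeta^2$ and using
$|T|\leq C|A|$, we find
\begin{equation}\label{eq:AH}
  \int|A|^2\zeta^2\dmu\leq C\int H^2\zeta^2+|\nabla\zeta|^2\dmu
\end{equation}
for Lipschitz functions $\zeta$ of compact support. If $f$ is locally
Lipschitz and $\psi\in C_c^2(\Omega)$, then
\begin{equation}\label{eq:parts}
  \begin{split}
  \Big|\int\theta^2\la\nabla f,\nabla\psi\ra\dmu\Big|
  &=\Big|\int f\,\partial_i(a^{ij}\psi_j)\dx\Big|\\
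  &\leq C\int|f|\big(|D^2\psi|+|A||D\psi|\big)\dmu .
  \end{split}
\end{equation}
We fix $\psi_1\in C_c^\infty(B_2)$ with $0\leq\psi_1\leq1$ and
$\psi_1=1$ on $B_1$, and set $\psi_R(x)=\psi_1(x/R)$.

The next fact is standard; see \cite[Lemma 3.3]{CLLW} for surfaces.

\begin{lemma}\label{lem:cover}
  Let $\Sigma$ be a complete, connected, immersed hypersurface with
  $\la\nu,e\ra\geq\delta>0$ for some unit vector $e$. Then $\Sigma$ is
  an entire graph of bounded slope over $e^\perp$.
\end{lemma}
\begin{proof}
  The projection $\pi:\Sigma\to e^\perp$ satisfies
  $|\mathrm{d}\pi(v)|\geq\delta|v|$. By completeness it is a covering
  map, and therefore a diffeomorphism. The slope is at most $1/\delta$.
\end{proof}

\subsection{The Euler--Lagrange equation}
Let $u$ be $p$-critical, and set
\begin{equation*}
  U=|H|^{p-2}H,\qquad w=U/\theta,\qquad V=|A|^2-\tfrac1pH^2 .
\end{equation*}
Note that $|H|^{p-1}\leq|w|\leq C|H|^{p-1}$. Along $u+t\varphi$, the
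derivatives of $H$ and $\theta^{-1}$ at $t=0$ are
$-\partial_i(a^{ij}\varphi_j)$ and $\theta\,Du\cdot D\varphi$. The
first variation of $\int|H|^p\dmu$ is therefore
\begin{equation*}
  p\int\big(a^{ij}w_i+\tfrac1p|H|^p\theta u_j\big)\varphi_j\dx
  =p\int\la J,\nabla\varphi\ra\dmu ,
\end{equation*}
with $J$ as in the next line. So, in the weak sense,
\begin{equation}\label{eq:J}
  \Div J=0,\qquad J=\theta^2\nabla w+\tfrac1p|H|^p\nabla z .
\end{equation}
For $n=p=2$ this is the divergence form of Deckelnick and Dziuk
\cite{DD}, and it is one component of Rivi\`ere's conservation law
\cite{Riviere}.

For $\psi\in C_c^1(\Omega)$ and $\varphi=\psi/\theta$, the relation
$H\nabla U=(1-\frac1p)\nabla|H|^p$ gives
\begin{equation*}
  \la J,\nabla\varphi\ra
  =\la\nabla U,\nabla\psi\ra+\la T,\nabla(U\varphi)\ra
  -\big(1-\tfrac1p\big)\la\nabla z,\nabla(|H|^p\varphi)\ra .
\end{equation*}
We integrate this and use \eqref{eq:basic} and \eqref{eq:T}. It follows
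that \eqref{eq:J} is equivalent to the weak form of
\begin{equation}\label{eq:U}
  \Delta U+VU=0 .
\end{equation}
Both equations may be tested with Lipschitz functions of compact
support. For $p=2$, Schauder theory shows that $u$ is smooth, and
\eqref{eq:U} becomes \eqref{eq:willmore}. Thus the $2$-critical
functions are exactly the smooth functions with a Willmore graph.

\subsection{The flux measure}
The following lemma describes the flux of $J$ into a set $\{y>0\}$. For
$n=p=2$ and $y=w_+$, the measure $N$ is, up to a factor, the nodal flux
of \cite[Lemma 2.2]{CLLW}. The estimate \eqref{eq:log} is a variant of
the logarithmic estimate in \cite{Moser}.

\begin{lemma}\label{lem:flux}
  Let $u$ be $p$-critical on $\R^n$ and let $y\geq0$ be locally
  Lipschitz. Assume that on $\{y>0\}$ we have
  \begin{equation}\label{eq:structure}
    J=\theta^2\nabla y+yY\qquad\text{with}\qquad|Y|\leq|H| .
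  \end{equation}
  Then $N(\varphi)=-\int_{\{y>0\}}\la J,\nabla\varphi\ra\dmu$ defines a
  non-negative Radon measure, and
  \begin{equation}\label{eq:N}
    N(B_R)\leq C\int_{B_{2R}\setminus B_R}
    y\,\big(R^{-2}+R^{-1}|A|\big)\dmu .
  \end{equation}
  For $s>0$ and $\varphi\in C_c^1(\R^n)$, the function
  $\ell=\log(1+y/s)$ satisfies
  \begin{equation}\label{eq:log}
    \int|\nabla\ell|^2\varphi^2\dmu
    \leq\frac Cs\,N(\varphi^2)+C\int H^2\varphi^2+|\nabla\varphi|^2\dmu .
  \end{equation}
  Finally, if $N=0$ and $y$ vanishes on a non-empty open set, then
  $y\equiv0$.
\end{lemma}
\begin{proof}
  Let $\varphi\geq0$ be Lipschitz with compact support. Testing
  \eqref{eq:J} with $\varphi\min\{y/\eps,1\}$ gives
  \begin{align*}
    -\int\min\{y/\eps,1\}\la J,\nabla\varphi\ra\dmu
    &=\frac1\eps\int_{\{0<y<\eps\}}
      \varphi\big(\theta^2|\nabla y|^2+y\la Y,\nabla y\ra\big)\dmu\\
    &\geq-\int_{\{0<y<\eps\}}\varphi|H||\nabla y|\dmu .
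  \end{align*}
  Letting $\eps\to0$ we obtain $N(\varphi)\geq0$.

  Set $Y=0$ on $\{y=0\}$. Since $\nabla y=0$ almost everywhere on this
  set,
  \begin{equation*}
    N(\varphi)=-\int\la\theta^2\nabla y+yY,\nabla\varphi\ra\dmu .
  \end{equation*}
  The choice $\varphi=\psi_R$ and \eqref{eq:parts} yield \eqref{eq:N}.
  Since $N\geq0$, we also have
  \begin{equation*}
    \frac{N(\varphi^2)}s\geq N\Big(\frac{\varphi^2}{y+s}\Big)
    =\int\Big\la\theta^2\nabla\ell+\frac y{y+s}Y,\;
    \varphi^2\nabla\ell-2\varphi\nabla\varphi\Big\ra\dmu ,
  \end{equation*}
  and \eqref{eq:log} follows from Young's inequality.

  Under the assumptions of the last claim, \eqref{eq:log} and the
  Poincar\'e inequality bound $\log(1+y/s)$ in $L^2(B_R)$ for each
  large $R$, uniformly in $s$. Letting $s\to0$ gives $y=0$.
\end{proof}

\subsection{Reduction to entire graphs}
\begin{lemma}\label{lem:reduction}
  Fix $n$, $p$ and $M$. Assume that $H\equiv0$ for every $p$-critical
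  function on $\R^n$ with $|Du|\leq M$. Then both claims of
  theorem~\ref{thm:main} hold for $p$-critical functions of $n$
  variables with $|Du|\leq M$.
\end{lemma}
\begin{proof}
  By Moser's theorem \cite{Moser}, an entire solution of the minimal
  surface equation with bounded gradient is affine. This gives the
  first claim.

  If the second claim fails, then after scaling there are $p$-critical
  functions $u_k$ on $B_1$ with $|Du_k|\leq M$ and
  $\sup_{B_{1/2}}|D^2u_k|\to\infty$. Let $x_k$ maximize
  $(\frac34-|x|)|D^2u_k(x)|$ on $\overline B_{3/4}$, and put
  $\lambda_k=|D^2u_k(x_k)|$. The functions
  \begin{equation*}
    \tilde u_k(x)=\lambda_k\big(u_k(x_k+x/\lambda_k)-u_k(x_k)\big)
  \end{equation*}
  are $p$-critical and satisfy $|D^2\tilde u_k(0)|=1$. Moreover
  $|D\tilde u_k|\leq M$ and $|D^2\tilde u_k|\leq2$ on balls of radius
  $\frac12\lambda_k(\frac34-|x_k|)\to\infty$.

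  We apply the interior estimates of \cite[Chapters 6 and 8]{GT}. In
  coordinates, \eqref{eq:J} reads
  $\partial_j(a^{ij}w_i)=-\frac1p\partial_j(|H|^p\theta u_j)$. For
  $\tilde u_k$ the coefficients are uniformly elliptic and uniformly
  Lipschitz, and $w$ and $H$ are uniformly bounded. Hence $w$ has
  uniform local H\"older bounds, and so has $H$. The same equation now
  bounds $w$ in $C^{1,\alpha}_{\mathrm{loc}}$, and $a^{ij}u_{ij}=-H$
  bounds $\tilde u_k$ in $C^{2,\alpha}_{\mathrm{loc}}$, for some
  $\alpha>0$. A subsequence converges to a $p$-critical function
  $\tilde u$ on $\R^n$ with $|D\tilde u|\leq M$ and
  $|D^2\tilde u(0)|=1$. This contradicts the first claim.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
In this section we bound the energy in terms of the slope. We assume
throughout that $u$ is $p$-critical, that $|Du|\leq M$, and that
\begin{equation}\label{eq:cases}
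  (n,p)=(3,2)\qquad\text{or}\qquad p\geq n .
\end{equation}

\subsection{The potential in dimension three}
If $p\geq n$, then $V\geq0$. If $(n,p)=(3,2)$, then $V$ is negative at
every umbilic point with $H\neq0$. The following inequality makes up
for this.

\begin{lemma}\label{lem:coercive}
  On every smooth graph in $\R^4$ we have
  \begin{equation*}
    |A|^2-\tfrac12H^2\geq\tfrac12\theta|A|^2
    +\Div\Big(\frac T{1+\theta}\Big).
  \end{equation*}
\end{lemma}
\begin{proof}
  At a given point choose an orthonormal basis $e_1,e_2,e_3$ of the
  tangent space with $\nabla z=\sqrt{1-\theta^2}\,e_1$. Let
  $A'=(A_{ij})_{i,j\in\{2,3\}}$ and write
  \begin{equation*}
    a=A_{11},\qquad v=(A_{12},A_{13}),\qquad b=\tr A',\qquad
    \tau=\frac\theta{1+\theta}.
  \end{equation*}
  Then $H=a+b$ and $|A|^2=a^2+2|v|^2+|A'|^2$, so that
  \begin{align*}
    |A|^2-H^2&=|A'|^2-b^2-2(ab-|v|^2),\\
    \la T,\nabla\theta\ra&=(1-\theta^2)(ab-|v|^2).
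  \end{align*}
  Since $(1-\theta^2)/(1+\theta)^2=1-2\tau$, equation~\eqref{eq:T}
  gives
  \begin{equation*}
    \Div\Big(\frac T{1+\theta}\Big)
    =\tau\big(|A|^2-H^2\big)-\frac{\la T,\nabla\theta\ra}{(1+\theta)^2}
    =\tau\big(|A'|^2-b^2\big)-ab+|v|^2 .
  \end{equation*}
  When we subtract this from $|A|^2-\frac12H^2$, the term $ab$ cancels
  and we are left with
  \begin{equation*}
    \tfrac12a^2+|v|^2+(1-\tau)|A'|^2-\big(\tfrac12-\tau\big)b^2 .
  \end{equation*}
  As $A'$ is a $2\times2$ matrix, $b^2\leq2|A'|^2$. Together with
  $\frac\theta2\leq\tau\leq\frac12$, this shows that the last
  expression is at least
  $\frac12a^2+|v|^2+\tau|A'|^2\geq\frac12\theta|A|^2$.
\end{proof}

\subsection{The estimate on the set $\{H\neq0\}$}
We now divide the Euler--Lagrange equation by $U$ and integrate by
parts. For closed surfaces of Willmore type with $H>0$ this is done in
\cite{LMS} and \cite[Lemma 3.1]{LM}. The version with a cut-off
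function goes back to \cite{FCS}.

\begin{lemma}\label{lem:stable}
  If $\zeta$ is Lipschitz with compact support in $\{H\neq0\}$, then
  \begin{equation*}
    \int|H|^{p-2}|A|^2\zeta^2\dmu\leq C\int|H|^{p-2}|\nabla\zeta|^2\dmu .
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $\xi=\nabla\log|U|$. We test \eqref{eq:U} with
  $|H|^{p-2}\zeta^2/U=\zeta^2/H$ and obtain
  \begin{equation*}
    \int|H|^{p-2}\Big(\frac{|\xi|^2}{p-1}+V\Big)\zeta^2\dmu
    =2\int|H|^{p-2}\zeta\la\xi,\nabla\zeta\ra\dmu .
  \end{equation*}
  By Young's inequality,
  \begin{equation}\label{eq:stable}
    \int|H|^{p-2}\Big(\frac{|\xi|^2}{2(p-1)}+V\Big)\zeta^2\dmu
    \leq C\int|H|^{p-2}|\nabla\zeta|^2\dmu .
  \end{equation}
  If $(n,p)=(3,2)$, lemma~\ref{lem:coercive} gives
  \begin{equation*}
    \int V\zeta^2\dmu\geq\frac12\int\theta|A|^2\zeta^2\dmu
    -C\int|A||\zeta||\nabla\zeta|\dmu ,
  \end{equation*}
  and the claim follows from \eqref{eq:stable}.

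  If $p\geq n$, then $V\geq0$, so \eqref{eq:stable} bounds each of the
  two terms on its left hand side. Testing $\Delta z=-H\theta$ with
  $U\zeta^2$ gives
  \begin{equation*}
    \int\theta|H|^p\zeta^2\dmu
    =\int U\zeta\,\la\nabla z,\zeta\xi+2\nabla\zeta\ra\dmu ,
  \end{equation*}
  and hence
  $\int|H|^p\zeta^2\dmu\leq
  C\int|H|^{p-2}(|\xi|^2\zeta^2+|\nabla\zeta|^2)\dmu$. Since
  $|A|^2=V+\frac1pH^2$, the claim follows in this case as well.
\end{proof}

\subsection{The energy estimate}
To use lemma~\ref{lem:stable} when $H$ changes sign, we cut off where
$|w|$ is small. The conservation law \eqref{eq:J} controls the
resulting error.

\begin{theorem}\label{thm:energy}
  Assume \eqref{eq:cases}, and let $u$ be $p$-critical on $B_{2R}$ with
  $|Du|\leq M$. Then
  \begin{equation*}
    \int_{B_R}|H|^{p-2}|A|^2\dmu\leq CR^{n-p}.
  \end{equation*}
\end{theorem}
\begin{proof}
  By scaling we may take $R=1$. Let
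  $E(r)=\int_{B_r}|H|^{p-2}|A|^2\dmu$, and consider radii
  $1\leq r-\delta<r+\delta\leq\frac32$. For a constant $K\geq1$ to be
  chosen later we put
  \begin{equation*}
    s=K/\delta,\qquad \sigma=s^{p-1},\qquad
    \Lambda=s^p+K^{-1}E(r+\delta).
  \end{equation*}
  Until $K$ is fixed, the constants $C$ do not depend on it. Note that
  $|H|<s$ on $\{|w|<\sigma\}$. Choose
  $\eta\in C_c^\infty(B_{r+\delta})$ with $0\leq\eta\leq1$, $\eta=1$ on
  $B_r$ and $\delta|D\eta|+\delta^2|D^2\eta|\leq C$.

  We first estimate $\nabla w$ on $\{|w|<\sigma\}$. Let
  $\beta(t)=\max\{-\sigma,\min\{t,\sigma\}\}$ and
  $\Gamma(t)=\int_0^t\beta$, so that $0\leq\Gamma(t)\leq\sigma|t|$.
  Testing \eqref{eq:J} with $\beta(w)\eta^2$ gives
  \begin{multline*}
    \int_{\{|w|<\sigma\}}\Big(\theta^2|\nabla w|^2
    +\tfrac1p|H|^p\la\nabla z,\nabla w\ra\Big)\eta^2\dmu\\
    =-\int\big\la\theta^2\nabla\Gamma(w)+\tfrac1p\beta(w)|H|^p\nabla z,
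    \nabla\eta^2\big\ra\dmu .
  \end{multline*}
  By \eqref{eq:parts} and
  $\delta^{-1}|H|^{p-1}\leq\delta^{-p}+|H|^p$, the right hand side is
  at most
  \begin{equation*}
    \frac{C\sigma}\delta\int_{B_{r+\delta}}
    |H|^{p-1}\big(\delta^{-1}+|A|\big)\dmu
    \leq\frac{Cs^p}K\big(\delta^{-p}+E(r+\delta)\big)\leq Cs^p\Lambda .
  \end{equation*}
  The bracket on the left hand side is at least
  $\frac12\theta^2|\nabla w|^2-Cs^{2p}$. Therefore
  \begin{equation}\label{eq:trunc}
    \int_{\{|w|<\sigma\}}|\nabla w|^2\eta^2\dmu\leq Cs^p\Lambda .
  \end{equation}

  Next we apply lemma~\ref{lem:stable} to
  $\zeta=\eta\min\{(2|w|/\sigma-1)_+,1\}$, which is supported in
  $\{|w|\geq\sigma/2\}$. Since $s^{p-2}\sigma^{-2}=s^{-p}$, we get
  \begin{multline*}
    \int_{B_r\cap\{|w|\geq\sigma\}}|H|^{p-2}|A|^2\dmu\\
    \leq C\delta^{-2}\int_{B_{r+\delta}}|H|^{p-2}\dmu
    +Cs^{-p}\int_{\{|w|<\sigma\}}|\nabla w|^2\eta^2\dmu .
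  \end{multline*}
  Distinguishing the cases $|H|\leq s$ and $|H|>s$, we see that
  $\delta^{-2}|H|^{p-2}\leq s^p+K^{-2}|H|^p$. With \eqref{eq:trunc}
  this gives the first of the following estimates, and the second is a
  consequence of the first:
  \begin{equation}\label{eq:high}
    \int_{B_r\cap\{|w|\geq\sigma\}}|H|^{p-2}|A|^2\dmu\leq C\Lambda,
    \qquad\int_{B_r}|H|^p\dmu\leq C\Lambda .
  \end{equation}

  On the remaining set we use \eqref{eq:AH} and
  $s^{p-2}H^2\leq s^p+|H|^p$ to obtain
  \begin{equation*}
    \int_{B_{r-\delta}\cap\{|w|<\sigma\}}|H|^{p-2}|A|^2\dmu
    \leq Cs^{p-2}\int_{B_r}H^2+\delta^{-2}\dmu\leq C\Lambda .
  \end{equation*}
  Adding this to the first estimate in \eqref{eq:high} yields
  \begin{equation*}
    E(r-\delta)\leq CK^p\delta^{-p}+CK^{-1}E(r+\delta).
  \end{equation*}
  Now fix $K$ such that $CK^{-1}\leq2^{-p-1}$. For
  $r_k=\frac32-2^{-k-1}$ we then have
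  $E(r_k)\leq C2^{kp}+2^{-p-1}E(r_{k+1})$. Since $E(\frac32)<\infty$,
  iteration gives $E(1)\leq C\sum_{k\geq0}2^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section $(n,p)=(3,2)$, and $u:\R^3\to\R$ has a Willmore graph
and satisfies $|Du|\leq M$. By lemma~\ref{lem:reduction} it is enough
to show that $H\equiv0$. Theorem~\ref{thm:energy} gives
\begin{equation}\label{eq:linear}
  \int_{B_R}|A|^2\dmu\leq CR\qquad\text{for all }R>0 .
\end{equation}

\subsection{A finite flux}
We now have $w=H/\theta$ and
$J=\theta^2(\nabla w+\frac12w^2\nabla z)$. This expression vanishes
when $w$ is replaced by $2/z$. We therefore define
\begin{equation}\label{eq:y}
  y=\begin{cases}(w-2/z)_+&\text{where }z>0,\\
    0&\text{where }z\leq0 .\end{cases}
\end{equation}
Thus $y>0$ exactly where $H>0$ and $z-2\theta/H>0$. For surfaces,
$z-2\theta/H$ is the height of the center of the mean curvature sphere,
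which is used in \cite[Section 4]{CLLW} to bound the energy from below.

Since $w$ is locally bounded, $y$ vanishes in a neighborhood of
$\{z\leq0\}$ and is locally Lipschitz. Clearly $0\leq y\leq C|A|$. On
$\{y>0\}$ we have $0<2/z<w$ and
\begin{equation*}
  J=\theta^2\nabla y+\tfrac12\theta^2\big(w^2-4/z^2\big)\nabla z
  =\theta^2\nabla y+yY,\qquad
  Y=\tfrac12\theta^2(w+2/z)\nabla z ,
\end{equation*}
with $|Y|\leq\theta^2w\leq H$. So lemma~\ref{lem:flux} applies. By
\eqref{eq:N}, the Cauchy--Schwarz inequality and \eqref{eq:linear}, the
flux measure of $y$ satisfies
\begin{equation}\label{eq:finite}
  N(B_R)\leq C\Big(\frac1R\int_{B_{2R}\setminus B_R}y^2\dmu\Big)^{1/2}
  \leq C .
\end{equation}
In particular $N(\R^3)<\infty$.

\subsection{The sign of the mean curvature}
A finite measure gives little mass to distant annuli. We show that this
forces the integral in \eqref{eq:finite} to be small, provided that $y$
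vanishes on a definite portion of the annulus.

\begin{proposition}\label{prop:sign}
  If $\liminf_{|x|\to\infty}u(x)/|x|<0$, then $H\leq0$.
\end{proposition}
\begin{proof}
  Choose $c>0$ and points $x_k$ with $R_k=|x_k|\to\infty$ and
  $u(x_k)\leq-cR_k$. In this proof, constants may also depend on $c$.
  Let $u_k(x)=u(R_kx)/R_k$. The function \eqref{eq:y} belonging to
  $u_k$ is $y_k(x)=R_k\,y(R_kx)$. Because $n=3$, its flux measure is
  given by $N_k(S)=N(R_kS)$. Consider the annuli
  \begin{equation*}
    S_0=B_2\setminus\overline B_1,\qquad
    S_1=B_3\setminus\overline B_{1/2},\qquad
    S_2=B_4\setminus\overline B_{1/4}.
  \end{equation*}
  Since $N$ is finite, $s_k=N_k(S_2)+1/k$ tends to zero. Put
  $\ell_k=\log(1+y_k/s_k)$. We apply \eqref{eq:log} on the graph of
  $u_k$, with a cut-off function that is supported in $S_2$ and equal
  to one on $S_1$. As $u_k$ satisfies \eqref{eq:linear}, we find
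  \begin{equation*}
    \int_{S_1}|D\ell_k|^2\dx\leq C .
  \end{equation*}
  We have $u_k(x_k/R_k)\leq-c$ and $|Du_k|\leq M$. Hence $u_k\leq0$,
  and so $\ell_k=0$, on a ball in $S_1$ whose radius does not depend on
  $k$. By the Poincar\'e inequality, $\ell_k$ is bounded in
  $W^{1,2}(S_1)$.

  Let $\varphi\in C_c^\infty(S_1)$ be equal to one on $S_0$. On the
  support of $\varphi\ell_k$ the graph of $u_k$ satisfies $wz\geq2$,
  and in particular $H\neq0$. We may thus use $\zeta=\varphi\ell_k$ in
  lemma~\ref{lem:stable}. Since $y_k\leq C|A|$ on this graph, the
  result is
  \begin{equation*}
    \int_{S_0}y_k^2\,\ell_k^2\dx
    \leq C\int_{S_1}|D(\varphi\ell_k)|^2\dx\leq C .
  \end{equation*}
  Splitting $S_0$ into the sets where $y_k\leq s_k^{1/2}$ and
  $y_k>s_k^{1/2}$, we conclude that
  \begin{equation*}
    \int_{S_0}y_k^2\dx\leq Cs_k+\frac C{\log^2(1+s_k^{-1/2})}
    \longrightarrow0 .
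  \end{equation*}
  By \eqref{eq:finite} for $u_k$, this gives
  $N(B_{R_k})=N_k(B_1)\to0$. Hence $N=0$. As $y$ vanishes on the
  non-empty open set $\{u<0\}$, lemma~\ref{lem:flux} yields
  $y\equiv0$. In other words, $w\leq2/u$ wherever $u>0$.

  For every constant $t$, the function $u+t$ satisfies the same
  assumptions and has the same $w$. So $w\leq2/(u+t)$ wherever
  $u+t>0$. Letting $t\to\infty$ gives $w\leq0$.
\end{proof}

\subsection{The conclusion}
We first relax the assumption of proposition~\ref{prop:sign} to
\begin{equation}\label{eq:liminf}
  \liminf_{|x|\to\infty}u(x)/|x|\leq0 .
\end{equation}
If \eqref{eq:liminf} holds, there are points $X_k\in\Sigma$ with
$|X_k|\to\infty$ and $X_k/|X_k|\to\omega$, where
$\la\omega,e_4\ra\leq0$. For small $\eps>0$ the unit vector
$e=(e_4-\eps\omega)/|e_4-\eps\omega|$ satisfies $\la\omega,e\ra<0$ and
$\inf_\Sigma\la\nu,e\ra>0$. By lemma~\ref{lem:cover}, $\Sigma$ is an
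entire graph of bounded slope over $e^\perp$, and $\nu$ is still its
upward normal. Equation~\eqref{eq:willmore} is invariant under
rotations, and the points $X_k$ show that proposition~\ref{prop:sign}
applies to the new graph. Thus \eqref{eq:liminf} implies $H\leq0$.

At least one of $u$ and $-u$ satisfies \eqref{eq:liminf}, so after a
reflection we may assume that $H\leq0$. Then $a^{ij}u_{ij}=-H\geq0$,
and the maximum principle gives $\max_{\partial B_R}u\geq u(0)$ for all
$R$. Therefore $-u$ also satisfies \eqref{eq:liminf}, which implies
$H\geq0$. We have shown that $H\equiv0$, and theorem~\ref{thm:main}
follows from lemma~\ref{lem:reduction}. \qed

\section{Higher dimensions}\label{sec:higher}
In this section we prove theorem~\ref{thm:chen} and then discuss
equation~\eqref{eq:willmore} for $n\geq4$.

\subsection{Proof of Theorem \ref{thm:chen}}
Let $u$ be $p$-critical on $\R^n$ with $|Du|\leq M$. By
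lemma~\ref{lem:reduction} we have to show that $H\equiv0$. If $p>n$,
this follows by letting $R\to\infty$ in theorem~\ref{thm:energy}.

If $p=n$, that theorem gives $\int_{\R^n}|H|^{n-2}|A|^2\dmu\leq C$. The
function $y=w_+$ satisfies \eqref{eq:structure} with
$Y=\frac1n\theta H\nabla z$. By \eqref{eq:N} and
$R^{-1}|H|^{n-1}\leq R^{-n}+|H|^n$, its flux measure satisfies
\begin{equation*}
  N(B_R)\leq\frac CR\int_{B_{2R}}R^{-n}+|H|^{n-2}|A|^2\dmu\leq\frac CR .
\end{equation*}
Hence $N=0$, and by the last claim of lemma~\ref{lem:flux} the mean
curvature does not change sign. Suppose that $H\not\equiv0$. Then $H$
has no zeros, by the Harnack inequality for \eqref{eq:U}. We can
therefore take $\zeta=\psi_R$ in lemma~\ref{lem:stable}, and H\"older's
inequality gives
\begin{equation*}
  \int_{B_R}|H|^n\dmu
  \leq\frac C{R^2}\int_{B_{2R}\setminus B_R}|H|^{n-2}\dmu
  \leq C\Big(\int_{B_{2R}\setminus B_R}|H|^n\dmu\Big)^{\frac{n-2}n}.
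\end{equation*}
Since $H\in L^n$, the right hand side tends to zero as $R\to\infty$.
This is a contradiction. \qed

\subsection{Willmore graphs of slope at most one}
For $n\geq4$ the proof of lemma~\ref{lem:coercive} breaks down, and
scaling no longer makes the flux finite. For moderate slopes one can
instead apply the maximum principle to the product of the curvature and
a function of $\theta$, as Ecker and Huisken \cite{EH} did for minimal
graphs.

\begin{theorem}\label{thm:slope}
  In every dimension $n\geq4$, both claims of theorem~\ref{thm:main}
  hold for Willmore graphs with $|Du|\leq1$, with a constant $C=C(n)$.
\end{theorem}
\begin{proof}
  Again it suffices to show that $H\equiv0$ on an entire graph. We have
  $0.707<\theta\leq1$. With $\kappa=\frac35$ define
  \begin{equation*}
    F=\theta^2-\kappa(1-\theta)^2,\qquad
    G=\tfrac12F'=\theta+\kappa(1-\theta),\qquad k=\tfrac12\log F .
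  \end{equation*}
  On $[0.707,1]$ the function $F$ is positive and increasing, and
  \begin{equation*}
    k'=\frac GF,\qquad \theta k'-1=\frac{\kappa(1-\theta)}F,\qquad
    k''+k'^2=-\frac\kappa{F^2},\qquad
    \frac{G^2}F=1-\kappa+\frac\kappa F .
  \end{equation*}
  On $\{H\neq0\}$ let $P=\log|H|-k(\theta)$. From \eqref{eq:willmore}
  and \eqref{eq:theta} we compute
  \begin{equation}\label{eq:P}
    \Delta P=Q-|\nabla P|^2-k'\la\nabla P,2\nabla\theta+H\nabla z\ra ,
  \end{equation}
  where
  \begin{equation*}
    Q=\frac{\kappa(1-\theta)}F|A|^2+\frac\kappa{F^2}|\nabla\theta|^2
    +\frac12H^2-\frac{G^2}{F^2}H\la\nabla\theta,\nabla z\ra .
  \end{equation*}
  By \eqref{eq:basic} we have
  $|\nabla\theta|^2\leq(1-\theta^2)|A|^2$, and therefore
  \begin{equation*}
    Q\geq\frac{\kappa(F+1+\theta)}{(1+\theta)F^2}|\nabla\theta|^2
    -\frac{G^2\sqrt{1-\theta^2}}{F^2}|H||\nabla\theta|+\frac12H^2 .
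  \end{equation*}
  This quadratic form in $(|\nabla\theta|,|H|)$ is positive definite if
  \begin{equation*}
    (1-\theta)(1+\theta)^2\Big(1-\kappa+\frac\kappa F\Big)^2
    <2\kappa(F+1+\theta).
  \end{equation*}
  On $[0.707,1]$ the left hand side decreases and the right hand side
  increases. At $\theta=0.707$ we have $F=0.4483396$, the left hand
  side is less than $2.580$, and the right hand side is greater than
  $2.586$. Hence $Q\geq c\,(H^2+|\nabla\theta|^2)$ with an absolute
  constant $c>0$.

  Let $\eta=R^2-|x|^2$. On $B_R$ we have $|\nabla\eta|\leq2R$ and
  $|\Delta\eta|\leq2n+2R|H|$. Unless $H$ vanishes on $B_R$, the
  function $|H|F^{-1/2}\eta$ has a positive interior maximum. There
  $\nabla P=-\nabla\eta/\eta$ and $\Delta(P+\log\eta)\leq0$, so
  \eqref{eq:P} gives
  \begin{equation*}
    c\,\big(H^2+|\nabla\theta|^2\big)
    \leq\frac{CR^2}{\eta^2}+\frac{CR}\eta\big(|H|+|\nabla\theta|\big).
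  \end{equation*}
  Thus $|H|\eta\leq CR$ at the maximum point, and hence on all of
  $B_R$. Letting $R\to\infty$ we obtain $H\equiv0$.
\end{proof}

\subsection{Entire Willmore graphs which are not minimal}
Each of the preceding proofs shows that an entire critical graph is
minimal. In high dimensions this conclusion is false without a
condition on the slope.

\begin{proposition}
  For $n\geq10$ there is a smooth entire Willmore graph in $\R^{n+1}$
  with $H\not\equiv0$.
\end{proposition}
\begin{proof}
  Let $L=\Delta+|A|^2-\frac12H^2$. Equations \eqref{eq:basic} and
  \eqref{eq:theta} hold for every coordinate $x_i$ and the
  corresponding component $\nu_i$ in place of $z$ and $\theta$. On any
  hypersurface they give
  \begin{equation}\label{eq:rigoli}
    L(Hx_i-2\nu_i)=x_i\,LH .
  \end{equation}
  For Willmore surfaces this identity is due to Rigoli; see
  \cite[Section 2]{LS2}.

  By \cite{BDG} there is a smooth, non-affine solution of the minimal
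  surface equation on $\R^4\times\R^4$ of the form $f(|x'|,|x''|)$. Let
  $u(x',x'')=f(|x'|,|x''|)$, where now $x'\in\R^6$ and $x''\in\R^4$.
  This function is smooth, because $f$ is smooth and even in each
  variable. Let $r=|x'|$ and let $\nu_r$ be the component of $\nu$ in
  the direction $x'/r$. For $r>0$ the two graphs have the same
  principal curvatures, except that $\nu_r/r$ occurs two more times on
  the graph of $u$. Hence $H=2\nu_r/r$ on this graph, that is,
  $Hx_i=2\nu_i$ for $1\leq i\leq6$. By \eqref{eq:rigoli} and
  continuity, $LH=0$.

  If $H$ vanished identically, $f$ would not depend on $r$. It would
  then be a radial entire solution of the minimal surface equation, and
  hence constant by the maximum principle, which is not the case. This
  settles $n=10$. For $n>10$ we take the product with $\R^{n-10}$.
\end{proof}

\end{document}
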